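\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Optimal Sobolev and Besov regularity\\ for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the interior smoothness of nonnegative solutions to
$\partial_tu=\Delta u^m$, $m>1$. In every space dimension they belong locally to
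$L_2(H^s)$ for all $s<\min\{\frac{2}{m-1},\frac1{m-1}+\frac12\}$, and this bound cannot be
raised. More generally, we find the optimal order in the Besov spaces $B^s_{p,p}$ for all
$0<p\le\max\{5-m,3(m-1)\}$, and the optimal order in time for $p\le\max\{3-m,m-1\}$.
These orders tend to infinity as $m\to1$. As a consequence we obtain the exact smoothness in
the scale that governs adaptive approximation.

\medskip
\noindent{\em Math Subject Classifications. Primary:} 35B65, 35K65, 46E35.
{\em Secondary:} 35R35, 41A46, 76S05.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

We investigate the smoothness of nonnegative solutions to the porous medium equation
\begin{equation}\label{pme}
\partial_t u=\Delta u^m\quad\text{in }\Omega_T=\Omega\times(0,T),\qquad m>1,
\end{equation}
where $\Omega\subset\real^d$ is open and $d\ge1$. Smoothness is measured, locally in
$\Omega_T$, in the Besov spaces $B^s_{p,p}$, $0<p<\infty$. This family contains the Sobolev
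spaces $H^s=B^s_{2,2}$ as well as the {\em adaptivity scale}
\begin{equation}\label{adaptivity}
B^s_{\tau,\tau},\qquad \frac1\tau=\frac sd+\frac12 .
\end{equation}

For $m=1$ all solutions are $C^\infty$. For $m>1$ the equation degenerates where $u$
vanishes, and smoothness is lost at the free boundary $\partial\{u>0\}$. The Barenblatt
solution behaves there like the distance to the power $\frac1{m-1}$, so that it has fewer than
$\frac1{m-1}+\frac1p$ derivatives in $L_p$. A basic question of the regularity theory is how
much of this smoothness a {\em general} solution has. The answer also matters numerically,
since the scale $H^s$ determines the order of uniform approximation and the scale
\eqref{adaptivity} that of adaptive approximation \cite{DV98}. For $d\ge2$ the question is
delicate, because the Barenblatt profile is not the worst local behaviour. When a hole in the
support closes, the free boundary may reach infinite speed and the pressure
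$v=\frac m{m-1}u^{m-1}$ need not be Lipschitz continuous \cite{AG93}.

Let us recall what is known. Solutions are H\"older continuous \cite{CF80,DF85,DK93}. The
pressure is smooth up to the free boundary under additional hypotheses, such as flatness or
monotonicity in a cone of directions \cite{KKV18,LWZ26}. For general solutions, Sobolev
regularity of order less than one was proved by Ebmeyer \cite{Eb05} and by Tadmor and Tao
\cite{TT07}. The best results so far are due to Gess \cite{Ge21} and to Gess, Sauer and
Tadmor \cite{GST20}, who obtained $u\in L_m(W^s_m)$ for $s<\frac2m$, together with time
regularity of order less than one. Their estimates allow sign changes and integrable forcing,
hold up to $t=0$, and are optimal in that setting. However, they never reach two derivatives,
and they leave open the smoothing effect at positive times.

There are also several first order estimates for powers of $u$. The inequality of Aronson and
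B\'enilan \cite{AB79} bounds $\Delta v$ from below. A space-time $L_4$ bound for $\nabla v$
is known from \cite{MPQ17,AlB24,DP21}, and certain powers of $u$ are Lipschitz continuous if
$(m-1)^2(d-1)<1$, see \cite{DaS23} and the references given there. Recently, Nguyen and Truong
\cite{NT26} showed that sufficiently high powers of $u$ are of class $C^k$, with a threshold
that depends on the H\"older exponent of $u$. To our knowledge, the optimal Sobolev exponent
for general solutions has not been identified.

We show that, in every dimension, this exponent is
\begin{equation}\label{sstar}
s_*(p)=\min\Big\{\frac2{m-1},\ \frac1{m-1}+\frac1p\Big\}
\qquad\text{for}\quad 0<p\le p_*:=\max\{5-m,\ 3(m-1)\}.
\end{equation}
Precisely, every nonnegative solution belongs locally to $L_p(B^s_{p,p})$ for all
$s<s_*(p)$, and for $s>s_*(p)$ this is false. Since $p_*\ge3$ and $p_*\ge m$, the cases
$p=1$, $p=2$ and $p=m$ are always covered. For $p=m$ the order $\frac2m$ improves to
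$\frac1{m-1}+\frac1m$. For $m-1\le p\le p_*$ the result says that no solution is rougher than
the Barenblatt solution, in spite of focusing. The other term in \eqref{sstar} is caused by
clouds of small droplets.

We first prove estimates in weighted Sobolev spaces and then convert them into Besov
smoothness. This two-step scheme is that of Dahlke and DeVore \cite{DD97} for elliptic
problems and of Dahlke and Schneider \cite{DSc19} for evolution equations. In those papers the
weight is the distance to a fixed singular set. Here the singular set is the free boundary,
about whose geometry we assume nothing, and so the weight is built from the solution itself.

The paper proceeds as follows. Section \ref{sec-spaces} fixes the function spaces. In Section
\ref{sec-weighted} we show that $v^{a-1}|\nabla v|^k$ and $v^{a-1}|\partial_tv|^{k/2}$ are
locally integrable for all $a>0$ and $2\le k<\max\{4,\frac4{m-1}\}$, see Theorem
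\ref{thm-weighted-2}. For $m<2$ this goes beyond the exponent $4$. The proof tests the
equation for $\partial_tv$ with a small power of $v$. In Section \ref{sec-besov} we bound
differences of $u$ of any order, pointwise, by a maximal function of the {\em first}
derivatives of $u^{1/s}$. This leads to our main results, Theorems \ref{thm-space} and
\ref{thm-time}. Section \ref{sec-sharp} shows that the exponents are optimal and that, for
$d\ge2$, some restriction on $p$ is necessary. Consequences for adaptive approximation are
drawn in Section \ref{sec-adaptive}.

\section{Function spaces}\label{sec-spaces}

\subsection{Preliminaries}

Throughout the paper we put
\[
\mu:=m-1,\qquad k_*:=\max\Big\{4,\frac4\mu\Big\},\qquad\text{so that}\quad p_*=\mu(k_*-1).
\]
We write $B_r(x)$ for open balls in $\real^d$, $B_r=B_r(0)$, $Q_r=B_r\times(-r,r)$, and
$z_+=\max\{z,0\}$. Mean values are denoted by $\fint$. The notation $A\lesssim B$ means
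$A\le CB$ with a constant that depends only on $d$, $m$ and the exponents appearing in the
statement at hand.

Besides the Hardy--Littlewood maximal theorem and the classical theory of uniformly parabolic
equations \cite{LSU68}, we use the following known results.

\begin{proposition}\label{prop-tools}\hfill
\begin{itemize}
\item[(i)] {\rm\cite{DK93}} A nonnegative $u\in L_{m,\mathrm{loc}}(\Omega_T)$ which satisfies
\eqref{pme} in the sense of distributions has a continuous representative.
\item[(ii)] {\rm\cite{DF85}} Let $u\le M$ be a smooth positive solution of
$\partial_tu=\Delta u^m$ on $B_1\times(-1,0]$. Then $u$ is H\"older continuous on
$B_{1/2}\times(-\frac12,0]$, with exponent and constant depending only on $d$, $m$, $M$.
\item[(iii)] {\rm\cite[Thm.~9.20]{GT01}} Let $V>0$ be smooth on $\overline{B_\rho(x)}$ with
$\Delta V\ge-K\rho^{-2}V$. Then, for every $q>0$,
\[
\sup_{B_{\rho/2}(x)}V^q\le C(d,K,q)\fint_{B_\rho(x)}V^q .
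\]
\end{itemize}
\end{proposition}

\subsection{Besov spaces}

For $l\in\nat$ and $h\in\real^d$ let
$\delta_h^lg(x)=\sum_{i=0}^l(-1)^{l-i}\binom li g(x+ih)$. If $D\subset\real^d$ is a ball and
$0<p<\infty$, we put
\[
\omega_l(g,\rho)_p=\sup_{|h|\le\rho}\big\|\delta_h^lg\,|\,L_p(\{x\in D:\ x+lh\in D\})\big\| .
\]

\begin{definition}\label{def-besov}
Let $0<p<\infty$ and $0<s<l$. The space $B^s_{p,p}(D)$ consists of all $g\in L_p(D)$ with
\[
\|g|B^s_{p,p}(D)\|=\|g|L_p(D)\|
+\Big(\int_0^1\rho^{-sp}\,\omega_l(g,\rho)_p^p\,\frac{\mathrm d\rho}\rho\Big)^{1/p}<\infty .
\]
For a bounded interval $I$, the space $L_p(I,B^s_{p,p}(D))$ is defined by the condition
$\int_I\|u(\cdot,t)|B^s_{p,p}(D)\|^p\ud t<\infty$. The space $B^s_{p,p}(I,L_p(D))$ is defined
in the same way as $B^s_{p,p}(D)$, with differences $\delta^l_{t,h}$, $h\in\real$, in the
variable $t$ and with $L_p$-norms taken over both variables.
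\end{definition}

\begin{remark}
Different values of $l>s$ give equivalent quasi-norms. One has $B^s_{2,2}(D)=H^s(D)$, and
$B^s_{p,p}(D)=W^s_p(D)$ if $p\ge1$ and $s\notin\nat$. We refer to \cite{DSh93,Tr83}.
\end{remark}

\section{Regularity results in weighted Sobolev spaces}\label{sec-weighted}

\subsection{The underlying problem}

By a {\em solution} of \eqref{pme} we mean a nonnegative distributional solution
$u\in L_{m,\mathrm{loc}}(\Omega_T)$. By Proposition \ref{prop-tools}(i) we may and do take it
to be continuous. No initial or boundary conditions are imposed. If $u$ is smooth and
positive, its pressure $v=\frac m\mu u^\mu$ satisfies
\begin{equation}\label{pressure}
\partial_tv=\mu v\Delta v+|\nabla v|^2 .
\end{equation}
This equation is invariant under the transformations
\begin{equation}\label{scaling}
v\ \longmapsto\ \lambda^{-1}v\big(x_0+rx,\ t_0+r^2t/\lambda\big),\qquad \lambda,r>0 .
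\end{equation}

\begin{definition}
A {\em normalized solution} is a smooth positive solution on $Q_4$ with $v\le1$.
\end{definition}

All a priori estimates will be proved for normalized solutions, with constants independent of
the solution. The next lemma, which is standard, allows us to pass to general solutions.

\begin{lemma}[Approximation]\label{lem-approx}
Let $u$ be a solution and let $Z$ be the product of a ball and an interval, with
$\overline Z\subset\Omega_T$. Then there are smooth positive solutions $u_n$ on $Z$ with
$u_n\le\max_{\overline Z}u+\frac2n$ which converge to $u$ locally uniformly in $Z$.
\end{lemma}

We also need the local Aronson--B\'enilan estimate of Lu, Ni, V\'azquez and Villani
\cite{LNVV09}. Short proofs of both lemmas are included in Appendix \ref{appendix}.

\begin{lemma}[Differential Harnack inequality]\label{lem-LY}
For every $\alpha>1$ there is $K=K(d,m,\alpha)$ such that all normalized solutions satisfy
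\begin{equation}\label{LY}
|\nabla v|^2\le\alpha\,\partial_tv+Kv\qquad\text{in }Q_3 .
\end{equation}
\end{lemma}

\begin{corollary}\label{cor-LY}
Let $u$ be a normalized solution.
\begin{itemize}
\item[(i)] If $(y,t_1),(x,t_2)\in Q_3$ and $t_1<t_2$, then
$v(y,t_1)\lesssim v(x,t_2)+|x-y|^2/(t_2-t_1)$.
\item[(ii)] For every $a>0$ there is $C=C(d,m,a)$ with
$\Delta v^{1+a}\ge\frac a2v^{a-1}|\nabla v|^2-Cv^a$ in $Q_3$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $\xi=(x-y)/(t_2-t_1)$. Along the segment from $(y,t_1)$ to $(x,t_2)$, inequality
\eqref{LY} with $\alpha=2$ gives
\[
\tfrac{\mathrm d}{\mathrm dt}v=\partial_tv+\xi\cdot\nabla v
\ge\tfrac12|\nabla v|^2-\tfrac K2v-|\xi||\nabla v|\ge-\tfrac K2v-\tfrac12|\xi|^2,
\]
and Gronwall's lemma yields the claim.

(ii) By \eqref{pressure} and \eqref{LY} we have
$\mu v\Delta v\ge-(1-\frac1\alpha)|\nabla v|^2-Kv$. We choose $\alpha$ with
$1-\frac1\alpha\le\frac{a\mu}2$ and insert this into
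$\Delta v^{1+a}=(1+a)v^{a-1}(v\Delta v+a|\nabla v|^2)$.
\end{proof}

\subsection{Weighted estimates for the pressure}

The first estimate is an immediate consequence of the Aronson--B\'enilan bound. It holds at
each fixed time.

\begin{theorem}[Weighted Sobolev regularity I]\label{thm-weighted-1}
Let $a>0$. Then every normalized solution satisfies
\[
\sup_{|t|<2}\int_{B_2}v^{a-1}|\nabla v|^2\ud x\lesssim1 .
\]
\end{theorem}

\begin{proof}
Let $0\le\eta\in C_0^\infty(B_3)$ with $\eta=1$ on $B_2$. Corollary \ref{cor-LY}(ii) and
$v\le1$ give
$\frac a2\int\eta v^{a-1}|\nabla v|^2\le\int v^{1+a}\Delta\eta+C\int\eta v^a\lesssim1$.
\end{proof}

After integration in time, much higher powers can be controlled with the same weight. This is
the main estimate of the section.

\begin{theorem}[Weighted Sobolev regularity II]\label{thm-weighted-2}
Let $a>0$ and $2\le k<k_*$. Then every normalized solution satisfies
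\[
\int_{Q_2}v^{a-1}\big(|\nabla v|^k+|\partial_tv|^{k/2}\big)\ud x\ud t\lesssim1 .
\]
\end{theorem}

\begin{proof}
Since $v\le1$, it suffices to consider small $a\in(0,1)$. We write
\[
z=\partial_tv,\qquad w=|\nabla v|^2,\qquad Y=\mu v\Delta v=z-w .
\]
If $\mu\ge1$ we put $\beta=1$. If $\mu<1$ we fix $\beta$ with
$\max\{1,\frac k2-1\}<\beta<\frac2\mu-1$. In both cases $1\le\frac k2\le\beta+1$.

\medskip
\noindent\underline{\em Step 1:} Reduction. By \eqref{LY} with $\alpha=2$,
\begin{equation}\label{wz}
z\ge-\tfrac K2v,\qquad w+|z|\lesssim z_++v\qquad\text{in }Q_3 .
\end{equation}
Hence the integrand is bounded by a multiple of $v^{a-1}(v+z_++z_+^{\beta+1})$. The first two
terms have bounded integrals over $Q_2$, because $z_+\le z+\frac K2v$ and
$v^{a-1}z=\partial_tv^a/a$. Fix $\chi\in C_0^\infty(Q_3)$ with $0\le\chi\le1$ and $\chi=1$ on
$Q_2$, and put $\eta=\chi^n$ with an integer $n\ge4(\beta+1)$. It remains to bound
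\[
J:=\int_{Q_3}\eta\,v^{a-1}z_+^{\beta+1},
\]
which is finite since $v$ is smooth and positive.

\medskip
\noindent\underline{\em Step 2:} A differential inequality. Differentiating \eqref{pressure}
in time, we get
\begin{equation}\label{linearized}
\mathcal Pz=\mu z\Delta v,\qquad\text{where}\quad
\mathcal P=\partial_t-\mu v\Delta-2\nabla v\cdot\nabla .
\end{equation}
Let $\mathcal A=\mathcal P-\mu\beta\Delta v$, the last term acting by multiplication. If
$\mu\ge1$ we put $\Phi=z$, so that $\mathcal A\Phi=0$. If $\mu<1$ we put $\Phi=z_+^\beta$, and
then $\mathcal A\Phi\le0$ in the sense of distributions. Indeed, \eqref{linearized} implies
$\mathcal P\varphi(z)\le\mu z\varphi'(z)\Delta v$ for every smooth convex $\varphi$, and
$z\mapsto z_+^\beta$ is a limit of such functions in $C^1_{\mathrm{loc}}(\real)$. Thus
\begin{equation}\label{tested}
\int_{Q_3}\Phi\,\mathcal A^*(\eta v^a)\le0,\qquad\text{with equality if }\mu\ge1,
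\end{equation}
where
$\mathcal A^*\psi=-\partial_t\psi-\mu\Delta(v\psi)+2\dv(\psi\nabla v)-\mu\beta\psi\Delta v$.

\medskip
\noindent\underline{\em Step 3:} Computation of the test function. We have
$\Delta v^{1+a}=(1+a)\dv(v^a\nabla v)$ and $\dv(v^a\nabla v)=v^{a-1}(Y/\mu+aw)$. Therefore
\[
\mathcal A^*v^a=v^{a-1}\Big[-az+\big(2-\mu(1+a)\big)\Big(\frac Y\mu+aw\Big)-\beta Y\Big].
\]
Substituting $w=z-Y$ and applying the product rule, we obtain
\[
\mathcal A^*(\eta v^a)=\eta\,v^{a-1}(A_1z+A_2Y)+\mathcal R
\]
with
\begin{align*}
A_1&=a\big(1-\mu(1+a)\big),\qquad A_2=\frac2\mu-1-\beta-3a+\mu a(1+a),\\
\mathcal R&=-v^a\partial_t\eta-\mu v^{1+a}\Delta\eta
+2\big(1-\mu(1+a)\big)v^a\,\nabla v\cdot\nabla\eta .
\end{align*}
For small $a>0$ the two coefficients have the same sign:
\begin{itemize}
\item if $\mu<1$, then $A_1>0$ and $A_2>0$, since $\beta<\frac2\mu-1$;
\item if $\mu=1$, then $A_1=-a^2<0$ and $A_2=-a(2-a)<0$;
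\item if $\mu>1$, then $A_1<0$ and $A_2<0$, since $\frac2\mu-1-\beta=\frac2\mu-2<0$.
\end{itemize}
In the last two cases \eqref{tested} is an equality, which we may multiply by $-1$. So in all
cases
\begin{equation}\label{main-ineq}
\int_{Q_3}\eta\,v^{a-1}\Phi\,\big(|A_1|z+|A_2|Y\big)\le\int_{Q_3}|\Phi\mathcal R| .
\end{equation}

\medskip
\noindent\underline{\em Step 4:} Absorption. Choose $\alpha>1$ with
$|A_2|(\alpha-1)\le\frac12|A_1|$. By \eqref{LY} we have $Y\ge-(\alpha-1)z-Kv$. Hence
\[
\Phi\,\big(|A_1|z+|A_2|Y\big)\ge\tfrac12|A_1|z^{\beta+1}-Cvz^\beta\qquad\text{where }z\ge0 .
\]
Where $z<0$, \eqref{wz} gives $|z|+|Y|\lesssim v$, so that the integrand on the left of
\eqref{main-ineq} is bounded in absolute value. Again by \eqref{wz},
\[
|\Phi|\lesssim1+z_+^\beta,\qquad|\mathcal R|\lesssim v^a\chi^{n-2}\big(1+z_+^{1/2}\big).
\]
Inserting these bounds into \eqref{main-ineq}, we find
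\[
J\lesssim1+\int_{Q_3}v^a\chi^{n-2}z_+^{\beta+1/2}.
\]
Put $\vartheta=(\beta+\frac12)/(\beta+1)<1$. Then $n-2\ge n\vartheta$ and
$v^a\le1\le v^{(a-1)\vartheta}$, so the last integrand is at most
$(\eta v^{a-1}z_+^{\beta+1})^\vartheta$. H\"older's inequality gives
$J\lesssim1+J^\vartheta$, and therefore $J\lesssim1$.
\end{proof}

\begin{remark}
The weight cannot be improved, since for the travelling wave $v=(x_1+t)_+$ the integrals in
both theorems diverge at $a=0$. For $m\ge2$, Theorem \ref{thm-weighted-2} is a local and
weighted relative of the $L_4$ estimates in \cite{MPQ17,AlB24,DP21}. For $m<2$ the range
$k<\frac4{m-1}$ is what will allow us to keep $p$ fixed as $m\to1$.
\end{remark}

\begin{corollary}[Powers of the pressure]\label{cor-powers}
Let $u$ be a normalized solution and $2\le k<k_*$.
\begin{itemize}
\item[(i)] If $\theta>\frac12$, then
$\sup_{|t|<2}\|\nabla v^\theta(\cdot,t)|L_2(B_2)\|\lesssim1$.
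\item[(ii)] If $\theta>1-\frac1k$, then $\|\nabla v^\theta|L_k(Q_2)\|\lesssim1$.
\item[(iii)] If $\theta>1-\frac2k$, then $\|\partial_tv^\theta|L_{k/2}(Q_2)\|\lesssim1$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-weighted-1} with $a=2\theta-1$, and Theorem \ref{thm-weighted-2} with
$a=1+k(\theta-1)$ and $a=1+\frac k2(\theta-1)$, respectively.
\end{proof}

\section{Besov regularity of the porous medium equation}\label{sec-besov}

\subsection{Pointwise estimates for differences}

On a cylinder adapted to the size of the pressure, an upper bound for $v$ already implies
smoothness. Intrinsic rescalings of this type are classical, see \cite{DF85,Va07} and, for
higher derivatives, \cite{NT26}.

\begin{lemma}\label{lem-smooth}
Let $u$ be a smooth positive solution on $B_r(x_0)\times(t_0-r^2/\lambda,t_0]$, where
$\lambda=v(x_0,t_0)$, and assume that $v\le\Lambda\lambda$ on this cylinder. Then there is
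$c=c(d,m,\Lambda)\in(0,1)$ such that, for all $i\ge0$ and all multi-indices $\nu$,
\[
|\partial_t^iD_x^\nu u|\le C\,u(x_0,t_0)\,(\lambda/r^2)^i\,r^{-|\nu|}
\qquad\text{in }B_{cr}(x_0)\times(t_0-cr^2/\lambda,t_0],
\]
where $C=C(d,m,\Lambda,i,\nu)$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may assume $(x_0,t_0)=(0,0)$ and $\lambda=r=1$. Proposition
\ref{prop-tools}(ii) provides $c$ such that $\frac12\le v\le2$ on $B_{2c}\times(-2c,0]$,
together with a bound for a H\"older norm of $v$ on this set. The function $U=u^m$ solves the
uniformly parabolic equation $\partial_tU=\mu v\Delta U$ there, and $v$ is a smooth function of
$U$. Repeated application of the interior Schauder estimates bounds all derivatives of $U$,
and hence of $u$, on $B_c\times(-c,0]$.
\end{proof}

We now estimate the size of such cylinders from below by maximal functions. Given $s>0$, we
put
\begin{equation}\label{def-f}
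\theta=\frac1{\mu s},\qquad f=v^\theta,\qquad\text{so that $u$ is a constant multiple of $f^s$.}
\end{equation}
For $(x,t)\in Q_1$ let
\[
G(x,t)=1+\sup_{0<\rho\le1}\fint_{B_\rho(x)}|\nabla f(y,t)|\ud y,\qquad
H(x,t)=1+\sup_{0<\rho\le1}\fint_t^{t+\rho}|\partial_tf(x,t')|\ud t' .
\]

\begin{theorem}[Pointwise estimates]\label{thm-pointwise}
Let $u$ be a normalized solution, $0<s<l$ with $l\in\nat$, and $(x,t)\in Q_1$.
\begin{itemize}
\item[(i)] If $s\le\frac2\mu$, $h\in\real^d$ and $0<l|h|\le\frac12$, then
$|\delta_h^lu(x,t)|\lesssim|h|^s\,G(x,t)^s$.
\item[(ii)] If $h\in\real$ and $0<lh\le\frac12$, then
$|\delta^l_{t,-h}u(x,t)|\lesssim h^s\,H(x,t)^s$.
\end{itemize}
\end{theorem}

\begin{proof}
We abbreviate $\lambda=v(x,t)$, $f_0=f(x,t)=\lambda^\theta$, $G=G(x,t)$ and $H=H(x,t)$. In
Steps 1--3 we prove (i), so that $\theta\ge\frac12$ there.

\medskip
\noindent\underline{\em Step 1:} We claim that
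\begin{equation}\label{growth}
\sup_{B_{\rho/2}(x)}f(\cdot,t)\lesssim f_0+\rho\,G\qquad\text{for }0<\rho\le1 .
\end{equation}
Integration along rays from $x$ gives
\[
\fint_{B_\rho(x)}|f(y,t)-f_0|\ud y
\le\rho\int_0^1\fint_{B_{\sigma\rho}(x)}|\nabla f(y,t)|\ud y\ud\sigma\le\rho\,G .
\]
Let $V=v(\cdot,t)^2+\rho^4$. Corollary \ref{cor-LY}(ii) with $a=1$ shows that
$\Delta V\ge-Cv\ge-C\rho^{-2}V$. Proposition \ref{prop-tools}(iii) with $q=\theta/2$ now
yields
\[
\sup_{B_{\rho/2}(x)}f(\cdot,t)\lesssim\fint_{B_\rho(x)}f(y,t)\ud y+\rho^{2\theta}
\le f_0+\rho\,G+\rho^{2\theta}.
\]
Since $2\theta\ge1$ and $G\ge1$, we have $\rho^{2\theta}\le\rho G$. This proves
\eqref{growth}.

\medskip
\noindent\underline{\em Step 2:} Put $R=f_0/G$. Then $R\le\lambda^\theta\le\lambda^{1/2}\le1$,
and \eqref{growth} with $\rho=R$ gives $v(\cdot,t)\lesssim\lambda$ on $B_r(x)$, where $r=R/2$.
As $r^2/\lambda\le\frac14$, Corollary \ref{cor-LY}(i), applied to points with the same spatial
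coordinate, extends this bound to $B_r(x)\times(t-r^2/\lambda,t]$. By Lemma \ref{lem-smooth}
there is a constant $c>0$ such that
\begin{equation}\label{derivatives}
|D_x^\nu u(y,t)|\lesssim f_0^s\,R^{-l}\qquad\text{for }|\nu|=l,\quad|y-x|<cR .
\end{equation}

\medskip
\noindent\underline{\em Step 3:} If $l|h|<cR$, then \eqref{derivatives} and $l>s$ imply
\[
|\delta_h^lu(x,t)|\lesssim f_0^s\Big(\frac{|h|}R\Big)^l
\lesssim f_0^s\Big(\frac{|h|}R\Big)^s=(|h|G)^s .
\]
If $l|h|\ge cR$, then $f_0=RG\lesssim|h|G$, and \eqref{growth} with $\rho=2l|h|$ gives
\[
|\delta_h^lu(x,t)|\lesssim\sup_{|y-x|\le l|h|}f(y,t)^s\lesssim(|h|G)^s .
\]
This proves (i).

\medskip
\noindent\underline{\em Step 4:} For (ii) we put $S=f_0/H\le1$ and $r=(\lambda S)^{1/2}\le1$.
Then $f(x,t+S)\le f_0+SH=2f_0$, so that $v(x,t+S)\lesssim\lambda$. Corollary \ref{cor-LY}(i)
gives
\[
v(y,t')\lesssim v(x,t+S)+\frac{r^2}S\lesssim\lambda
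\qquad\text{for }y\in B_r(x),\quad t-S<t'\le t .
\]
Since $r^2/\lambda=S$, Lemma \ref{lem-smooth} shows that
$|\partial_t^lu(x,t')|\lesssim f_0^sS^{-l}$ for $t-cS<t'\le t$. If $lh<cS$, we conclude as in
Step 3 that $|\delta^l_{t,-h}u(x,t)|\lesssim f_0^s(h/S)^s=(hH)^s$. If $lh\ge cS$, we use that
$u(x,t-ih)\lesssim u(x,t)$ for $0\le i\le l$, by Corollary \ref{cor-LY}(i). Hence
$|\delta^l_{t,-h}u(x,t)|\lesssim f_0^s=(SH)^s\lesssim(hH)^s$.
\end{proof}

\begin{remark}
For $s\le1$, estimates of this kind hold for arbitrary functions and belong to the theory of
maximal functions measuring smoothness \cite{DSh84}. The point of Theorem \ref{thm-pointwise}
is that, for solutions of \eqref{pme}, the first derivatives of $u^{1/s}$ control $s$
derivatives of $u$ also when $s$ is large.
\end{remark}

\subsection{Spatial regularity}

From now on $D$ is a ball and $I$ is an interval with
$\overline D\times\overline I\subset\Omega_T$. A bound is called {\em universal} if it depends
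only on $d$, $m$, the exponents, $D$, $I$, a fixed compact neighbourhood of
$\overline D\times\overline I$ in $\Omega_T$, and an upper bound for $u$ on this neighbourhood.

\begin{theorem}[Besov regularity in space]\label{thm-space}
Let $d\ge1$, $m>1$, $0<p<\infty$, and let $u$ be a solution of \eqref{pme}. Assume that
\begin{equation}\label{cond-space}
0<s<\min\Big\{\frac2{m-1},\ \frac1{m-1}+\frac1p,\ \frac{k_*}p\Big\}.
\end{equation}
Then $u\in L_p(I,B^s_{p,p}(D))$. If in addition $s<\frac2p$, then
$\sup_{t\in I}\|u(\cdot,t)|B^s_{p,p}(D)\|<\infty$. Both norms have universal bounds. In
particular:
\begin{itemize}
\item[(i)] If $p\le p_*$, then $u\in L_p(I,B^s_{p,p}(D))$ for all $0<s<s_*(p)$.
\item[(ii)] If $p\le m-1$, then $u(\cdot,t)\in B^s_{p,p}(D)$ for all $0<s<s_*(p)$ and
{\em every} $t\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $l>s$ be an integer. For $h_0>0$ we consider the lower semicontinuous function
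\[
N_su(x,t)=\sup_{0<|h|\le h_0}|h|^{-s}\,|\delta_h^lu(x,t)| .
\]

\noindent\underline{\em Step 1:} Let $u$ be normalized and $h_0=\frac1{2l}$. Put
$k=\max\{2,sp\}$, so that $2\le k<k_*$. The exponent $\theta$ from \eqref{def-f} satisfies
$\theta>1-\frac1k$. Indeed, for $k=2$ this means $s<\frac2\mu$, and for $k=sp$ it means
$s<\frac1\mu+\frac1p$. We combine Theorem \ref{thm-pointwise}(i), the inequality $G\ge1$, the
maximal theorem in the variable $x$, and Corollary \ref{cor-powers}(ii). This gives
\begin{equation}\label{N-est}
\int_{Q_1}(N_su)^p\lesssim\int_{Q_1}G^{sp}\le\int_{Q_1}G^k
\lesssim1+\int_{Q_2}|\nabla f|^k\lesssim1 .
\end{equation}
If $sp\le2$, then $k=2$, and the same computation at a fixed time, with Corollary
\ref{cor-powers}(i), shows that
\begin{equation}\label{N-est-2}
\sup_{|t|<1}\int_{B_1}(N_su)^p\ud x\lesssim1 .
\end{equation}

\noindent\underline{\em Step 2:} Let $u$ be an arbitrary solution and
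$(x_0,t_0)\in\overline D\times\overline I$. We apply \eqref{scaling} with a large $\lambda$
and a small $r$, both universal, and obtain a solution near $\overline{Q_4}$ whose pressure is
at most $\frac12$ on $\overline{Q_4}$. By Lemma \ref{lem-approx} it is a locally uniform limit
of normalized solutions. Since $N_s$ is lower semicontinuous under pointwise convergence,
Fatou's lemma shows that the rescaled solution satisfies \eqref{N-est}, and also
\eqref{N-est-2} if $sp\le2$. Scaling back and covering $\overline D\times\overline I$ by
finitely many cylinders, we find a universal $h_0>0$ for which $N_su$ has a universal bound in
$L_p(D\times I)$. If $sp\le2$, the norms $\|N_su(\cdot,t)|L_p(D)\|$, $t\in I$, have a
universal bound as well.

\medskip
\noindent\underline{\em Step 3:} The conditions on $s$ are strict inequalities, so Step 2
applies to some $s'\in(s,l)$. For $\rho\le h_0$ we have
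$\omega_l(u(\cdot,t),\rho)_p\le\rho^{s'}\|N_{s'}u(\cdot,t)|L_p(D)\|$, and for $\rho>h_0$ the
modulus is bounded by a multiple of $\|u(\cdot,t)|L_p(D)\|$. Consequently
\[
\|u(\cdot,t)|B^s_{p,p}(D)\|\le C\big(\|u(\cdot,t)|L_p(D)\|+\|N_{s'}u(\cdot,t)|L_p(D)\|\big),
\]
which proves both estimates. Finally, $p\le p_*$ is equivalent to
$\frac1\mu+\frac1p\le\frac{k_*}p$, and $p\le\mu$ is equivalent to $\frac2\mu\le\frac2p$. This
gives (i) and (ii).
\end{proof}

Since $p_*\ge3$, we may always take $p=2$.

\begin{corollary}[Sobolev regularity]\label{cor-sobolev}
For all $d\ge1$ and $m>1$, every solution of \eqref{pme} satisfies
\[
u\in L_2(I,H^s(D))\qquad\text{for all}\quad
s<\min\Big\{\frac2{m-1},\ \frac1{m-1}+\frac12\Big\}.
\]
\end{corollary}

\begin{example}
For $m=2$ we obtain $u\in L_2(I,H^s(D))$ for $s<\frac32$, whereas the bound $\frac2m$ of
\cite{Ge21,GST20} gives $s<1$. For $m=\frac32$ we obtain $u\in L_2(I,H^s(D))$ for $s<\frac52$
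and $u\in L_1(I,B^s_{1,1}(D))$ for $s<3$. Moreover, $u(\cdot,t)\in B^s_{1/2,1/2}(D)$ for $s<4$
at every time. In this case $\frac2m=\frac43$.
\end{example}

\begin{remark}
For the Cauchy problem with $0\le u_0\in L_1(\real^d)$, the norm
$\|u(\cdot,t)|L_\infty(\real^d)\|$ is bounded in terms of $t>0$ and $\|u_0|L_1(\real^d)\|$, see
\cite{Va07}. The bounds in Theorem \ref{thm-space} then depend on the solution only through
its mass. We also note that for $m\ge3$ assertion (ii) concerns orders $s<1$, and is a simple
consequence of the Aronson--B\'enilan inequality.
\end{remark}

\subsection{Regularity in time}

\begin{theorem}[Besov regularity in time]\label{thm-time}
Let $d\ge1$, $m>1$, $0<p<\infty$, and let $u$ be a solution of \eqref{pme}. Then
\[
u\in B^s_{p,p}(I,L_p(D))\qquad\text{for all}\quad
0<s<\min\Big\{\frac1{m-1}+\frac1p,\ \frac{k_*}{2p}\Big\},
\]
with a universal bound. If $p\le\max\{3-m,m-1\}$, the minimum equals $\frac1{m-1}+\frac1p$.
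\end{theorem}

\begin{proof}
Let $\theta$ be as in \eqref{def-f}. We choose $\kappa\in(1,\frac{k_*}2)$ with $\kappa\ge sp$
and $\theta>1-\frac1\kappa$. If $sp>1$ we take $\kappa=sp$, and otherwise any $\kappa$ close to
$1$ will do. For a normalized solution, Theorem \ref{thm-pointwise}(ii), the maximal theorem
in the variable $t$, and Corollary \ref{cor-powers}(iii) with $k=2\kappa$ give
\[
\int_{Q_1}\Big(\sup_{0<lh\le1/2}h^{-s}|\delta^l_{t,-h}u|\Big)^p
\lesssim\int_{Q_1}H^\kappa\lesssim1+\int_{Q_2}|\partial_tf|^\kappa\lesssim1 .
\]
Forward and backward differences agree up to a sign and a translation. Hence Steps 2 and 3 of
the previous proof apply, now with differences in time. The last assertion follows from
$\mu(\frac{k_*}2-1)=\max\{\mu,2-\mu\}$.
\end{proof}

\begin{remark}
For $p\ge1$, a compactly supported function belongs to $B^s_{p,p}(\real^{d+1})$ if it has this
smoothness in $x$ and in $t$ separately, see \cite[Sect.~2.5.13]{Tr83}. As
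$\max\{3-m,m-1\}\ge1$, the two theorems show in particular that, for all $m>1$ and $d\ge1$,
\[
u\in W^s_{1,\mathrm{loc}}(\Omega_T)\qquad\text{for all}\quad
s<\min\Big\{\frac2{m-1},\ \frac m{m-1}\Big\},
\]
jointly in space and time.
\end{remark}

\section{Optimality of the exponents}\label{sec-sharp}

Recall the Barenblatt solutions \cite{Va07},
\[
U(x,t)=t^{-d\gamma}\Big(c_0-\frac{\mu\gamma}{2m}\,|x|^2t^{-2\gamma}\Big)_+^{1/\mu},
\qquad\gamma=\frac1{d\mu+2},\quad c_0>0 .
\]
The support of $U(\cdot,t)$ is a closed ball whose radius $R(t)$ is a multiple of $t^\gamma$.
Part (i) of the next theorem is well known.

\begin{theorem}[Sharpness]\label{thm-sharp}
Let $d\ge1$, $m>1$ and $0<p<\infty$.
\begin{itemize}
\item[(i)] Let $\overline I\subset(0,\infty)$, and let $D$ contain the support of $U(\cdot,t)$
for all $t\in\overline I$. If $s\ge\frac1{m-1}+\frac1p$, then $U(\cdot,t)\notin B^s_{p,p}(D)$
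for all $t\in I$, and $U\notin B^s_{p,p}(I,L_p(D))$.
\item[(ii)] There are a ball $D$ and a bounded solution $u$ on $\real^d\times(0,1)$, supported
in $D\times(0,1)$, such that $u(\cdot,t)\notin B^s_{p,p}(D)$ for all $t\in(0,1)$ and all
$s>\frac2{m-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
In this proof the implicit constants may also depend on the solution, on $t$ and on $I$.

(i) Let $\rho>0$ be small and $h=\rho e_1$. The points $x$ with $x_1>|x|/2$ and
$\rho/4\le R(t)-|x|\le\rho/2$ form a set of measure $\gtrsim\rho$. For these points
$U(x+ih,t)=0$ for all $i\ge1$, so that $|\delta_h^lU(x,t)|=U(x,t)\gtrsim\rho^{1/\mu}$. Hence
$\omega_l(U(\cdot,t),\rho)_p\gtrsim\rho^{1/\mu+1/p}$, and the integral in Definition
\ref{def-besov} diverges. For the time variable we argue in the same way with
$\delta^l_{t,-\rho}$ and the points with $R(t-\rho/2)\le|x|\le R(t-\rho/4)$.

(ii) Choose $c_0$ so small that $R(2)<\frac18$, and put
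$W(x,t)=\sum_{n\in\mathbb Z^d}U(x-n,t+1)$ for $0<t<1$. The summands have disjoint supports, so
$W$ is a solution. By \eqref{scaling}, so is
\[
W_j(x,t)=r_j^{2/\mu}\,W(x/r_j,t),\qquad r_j=2^{-j}.
\]
Since $\sum j^{-2}<\infty$, there are pairwise disjoint cubes $E_j$, $j\ge j_0$, in a bounded
set, such that $E_j$ has side length comparable to $j^{-2}$ and is a union of cells
$r_j(n+[-\frac12,\frac12)^d)$, $n\in\mathbb Z^d$. Let $D$ be a large ball and
$u=\sum_j\mathbf 1_{E_j}W_j$. This is a uniformly convergent sum of solutions with disjoint
supports, and hence a solution.

Now let $h=\frac12r_je_1$, let $x,x+lh\in E_j$, and suppose that $W_j(x,t)>0$. Then
$u(x+ih,t)$ equals $W_j(x,t)$ for even $i$ and vanishes for odd $i$, $0\le i\le l$. Thus
$|\delta_h^lu(x,t)|=2^{l-1}W_j(x,t)$. For large $j$ it follows that
$\omega_l(u(\cdot,t),r_j)_p^p\gtrsim j^{-2d}r_j^{2p/\mu}$. Since the modulus is monotone,
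\[
\|u(\cdot,t)|B^s_{p,p}(D)\|^p\gtrsim r_j^{-sp}\,\omega_l(u(\cdot,t),r_j)_p^p
\gtrsim j^{-2d}\,2^{jp(s-2/\mu)},
\]
which is unbounded in $j$ if $s>\frac2\mu$.
\end{proof}

\begin{remark}[The restriction on $p$]
For $d\ge2$, formula \eqref{sstar} cannot hold for all $p$. Aronson and Graveleau \cite{AG93}
constructed a focusing solution in the plane which, for $t<0$, has the form
\[
u(x,t)=\rho^{(2-\alpha^*)/\mu}F(x/\rho),\qquad\rho=|t|^{1/\alpha^*}.
\]
Here $\alpha^*=\alpha^*(m)\in(1,2)$, and $F\not\equiv0$ vanishes near the origin. The pressure
at $t=0$ is a multiple of $|x|^{2-\alpha^*}$, so the solution can be continued past $t=0$ by
\cite{BCP84}. Adding dummy variables gives a solution for every $d\ge2$. Some difference
$\delta_h^lF$ does not vanish identically, and scaling gives
$\|u(\cdot,t)|B^s_{p,p}(B_1)\|^p\gtrsim\rho^{2+(2-\alpha^*)p/\mu-sp}$ for small $|t|$. This is
not integrable in $t$ if $sp\ge2+\alpha^*+(2-\alpha^*)p/\mu$. Therefore \eqref{sstar} fails
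for
\[
p>\frac{\alpha^*+1}{\alpha^*-1}\,(m-1).
\]
Since $\alpha^*(m)\to2$ as $m\to\infty$ \cite{AGV98}, the factor $3$ in $p_*$ is
asymptotically optimal.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not determine the largest $p$ for which
\eqref{sstar} holds for a given $m$. For $p>m-1$ we obtain the optimal spatial order at almost
every time, but not at every time. Finally, for $p<m-1$ we do not decide whether the endpoint
$s=\frac2{m-1}$ is attained.
\end{remark}

\section{Relations to adaptive approximation}\label{sec-adaptive}

Fix a compactly supported wavelet basis of $L_2(\real^d)$ with enough smoothness and vanishing
moments. Let $\sigma_N(g)$ be the error of the best approximation of $g$ in $L_2(D)$ by linear
combinations of $N$ of its elements. By the theorem of DeVore, Jawerth and Popov \cite{DJP92}
and the extension theorem of \cite{DSh93},
\begin{equation}\label{jackson}
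\sigma_N(g)\le C\,N^{-s/d}\,\|g|B^s_{\tau,\tau}(D)\|,\qquad\frac1\tau=\frac sd+\frac12 .
\end{equation}
On the other hand, approximation on uniform grids with order $N^{-s/d}$ requires local
$H^{s'}$ regularity for all $s'<s$, see \cite{DV98}. Our results identify the smoothness in
both scales. We put
\[
s_{\mathrm{ad}}=\min\Big\{\frac2{m-1},\ \frac d{d-1}\Big(\frac1{m-1}+\frac12\Big)\Big\},
\]
where the second term is omitted if $d=1$.

\begin{theorem}[Regularity in the adaptivity scale]\label{thm-adaptive}
Let $u$ be a solution of \eqref{pme}, $0<s<s_{\mathrm{ad}}$ and
$\frac1\tau=\frac sd+\frac12$. Then $u\in L_\tau(I,B^s_{\tau,\tau}(D))$. If $d\le2$, then
$\sup_{t\in I}\|u(\cdot,t)|B^s_{\tau,\tau}(D)\|<\infty$. For $s>s_{\mathrm{ad}}$ both
assertions fail in general.
\end{theorem}

\begin{proof}
The inequality $s<\frac1\mu+\frac1\tau$ is equivalent to $s(1-\frac1d)<\frac1\mu+\frac12$.
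Hence $s<s_{\mathrm{ad}}$ means $s<s_*(\tau)$, and likewise $s>s_{\mathrm{ad}}$ means
$s>s_*(\tau)$. Moreover, $\tau<2<p_*$ and $s\tau<d$. It remains to apply Theorems
\ref{thm-space} and \ref{thm-sharp} with $p=\tau$.
\end{proof}

By \eqref{jackson} we get $\sigma_N(u(\cdot,t))\le C(t)N^{-s/d}$ for all $s<s_{\mathrm{ad}}$,
with $C(\cdot)\in L_\tau(I)$. For $1<m<3$ one has $s_{\mathrm{ad}}>s_*(2)$ in every dimension,
so that adaptive approximation has a strictly higher guaranteed order than uniform
approximation. For instance, if $m=d=2$, the orders are $N^{-1}$ and $N^{-3/4}$, up to an
arbitrarily small loss in the exponent. For $m\ge3$ the two smoothness indices coincide.

\appendix

\section{Supplementary proofs}\label{appendix}

\subsection{Approximation by positive solutions}

\begin{proof}[Proof of Lemma \ref{lem-approx}]
Write $Z=B\times(t_0,t_1)$ and choose smooth functions $g_n$ with
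$u+\frac1n\le g_n\le u+\frac2n$ on $\overline Z$. We modify the nonlinearity outside the range
of $g_n$ so that the equation becomes uniformly parabolic. The theory of \cite{LSU68} and the
maximum principle then give a solution $u_n\in C(\overline Z)\cap C^\infty(Z)$ of \eqref{pme}
with $u_n=g_n$ on the parabolic boundary and $\frac1n\le u_n\le\max_{\overline Z}u+\frac2n$.

For the convergence we use the usual $H^{-1}$ energy argument. Put $e=u_n-u$ and
$W=u_n^m-u^m$. Let $b(\cdot,t)$ be the harmonic function in $B$ with the boundary values of
$W(\cdot,t)$, so that $|b|\le C/n$. Let $\mathcal G$ be the Dirichlet Green operator of
$-\Delta$ in $B$. For $t'<t''$ the continuous function $\int_{t'}^{t''}(W-b)\ud t$ vanishes on
$\partial B$, and its distributional Laplacian is $e(t'')-e(t')$. Hence it equals
$-\mathcal G(e(t'')-e(t'))$. The function $E(t)=\int_Be\,\mathcal Ge\ge0$ satisfies
\[
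E(t'')-E(t')=\int_B\big(e(t'')+e(t')\big)\,\mathcal G\big(e(t'')-e(t')\big),
\]
and therefore $E'=-2\int_Be\,(W-b)$. Since $eW\ge|e|^{m+1}$ and $|e(\cdot,t_0)|\le\frac2n$,
\[
2\int_Z|e|^{m+1}\le E(t_0)+2\int_Z|e|\,|b|\le\frac Cn .
\]
Thus $u_n\to u$ in $L_{m+1}(Z)$. By Proposition \ref{prop-tools}(ii) the $u_n$ are locally
equicontinuous, so the convergence is locally uniform.
\end{proof}

\subsection{The differential Harnack inequality}

\begin{proof}[Proof of Lemma \ref{lem-LY}]
We follow \cite{LNVV09}. Let $z=\partial_tv$, $w=|\nabla v|^2$, and let $\mathcal P$ be as in
\eqref{linearized}. From \eqref{pressure} we get
\[
\mathcal Pv=-w,\qquad\mathcal Pz=\mu z\Delta v,\qquad
\mathcal Pw=2\mu w\Delta v-2\mu v|D^2v|^2 .
\]
The operator $\mathcal L=\mathcal P-2\mu\nabla v\cdot\nabla$ satisfies
$\mathcal L(g/v)=(\mathcal Pg+gw/v)/v$ for smooth $g$. Put $\zeta=z/v$ and $y=w/v$, so that
$\mu\Delta v=\zeta-y$. Then
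\[
\mathcal L\zeta=\zeta^2,\qquad\mathcal Ly=\zeta^2-(\zeta-y)^2-2\mu|D^2v|^2 .
\]
For $F=y-\alpha\zeta$ it follows, with some $c_\alpha>0$, that
\[
\mathcal LF\le-(\alpha-1)\zeta^2-(\zeta-y)^2\le-c_\alpha(|\zeta|+y)^2 .
\]
Let $\phi=\chi^2$, where $\chi\in C_0^\infty(Q_4)$, $0\le\chi\le1$ and $\chi=1$ on $Q_3$. If
$\phi F\le0$ everywhere, there is nothing to prove. Otherwise $\phi F$ has a positive interior
maximum. At this point $\phi\nabla F=-F\nabla\phi$ and
\[
0\le\mathcal L(\phi F)=\phi\,\mathcal LF+F\,\mathcal L\phi
+2\mu vF\,\frac{|\nabla\phi|^2}\phi .
\]
As $v\le1$, we have $|\nabla v|\le\sqrt y$, and so
$|\mathcal L\phi|\lesssim1+\sqrt{\phi y}$. Moreover, $|\nabla\phi|^2/\phi\lesssim1$. Put
$\Sigma=\phi(|\zeta|+y)$, so that $\phi F\le\alpha\Sigma$. Multiplying the last inequality by
$\phi$, we obtain $c_\alpha\Sigma^2\lesssim\alpha\Sigma(1+\sqrt\Sigma)$. Hence $\Sigma$, and
with it the maximum of $\phi F$, is bounded by a constant $K(d,m,\alpha)$. On $Q_3$ this is
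\eqref{LY}.
\end{proof}

\end{document}
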